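\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\title{The maximum size of $L$-intersecting families of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\rank}{rank}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\maketitle

\begin{abstract}
We prove the vector space analogue of Snevily's conjecture in all large dimensions. For $s\ge2$ and $n\ge n_0(s)$, an antichain of subspaces of $\mathbb F_q^n$ whose pairwise intersections have $s$ different dimensions has at most $\gb ns$ members. The antichain assumption can be dropped unless these dimensions are $0,1,\ldots,s-1$. We also determine the extremal families. The threshold $n_0(s)$ depends on $s$ alone.
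\end{abstract}

\section{Introduction}

Let $L=\{\ell_1<\cdots<\ell_s\}$ be a set of nonnegative integers. A family of sets is \emph{$L$-intersecting} if $|A\cap B|\in L$ for any two distinct members $A,B$. A family of subspaces of $\mathbb F_q^n$ is \emph{$L$-intersecting} if
\[
\dim(A\cap B)\in L
\]
for any two distinct members. In both settings a family is \emph{Sperner} if no member contains another. The central extremal question is how large an $L$-intersecting family can be in terms of $n$ and $s$.

For subsets of an $n$-element set, the subject begins with Fisher's inequality, which is the case $s=1$. Ray-Chaudhuri and Wilson \cite{RW} proved the bound $\binom ns$ for uniform families, and Frankl and Wilson \cite{FW} proved the bound $\sum_{j\le s}\binom nj$ for arbitrary ones. For $L=\{1,\ldots,s\}$, Ramanan \cite{Ramanan} confirmed a conjecture of Frankl and F\"uredi by lowering the latter bound to $\sum_{j\le s}\binom{n-1}{j}$. Snevily \cite{Snevily03} extended this to every $L$ with $0\notin L$. In 1995, Snevily \cite{Snevily95} conjectured that the uniform bound $\binom ns$ remains valid whenever all members have size greater than $\max L$. Gao, Liu and Xu \cite{GLX} proposed the same bound for all Sperner families, and proved it for fixed $L$ and sufficiently large $n$.

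Our subject is the corresponding problem for subspaces. We write $\gb nj$ for the number of $j$-dimensional subspaces of $\mathbb F_q^n$. Frankl and Graham \cite{FG} proved the bound $\gb ns$ when all members have the same dimension. For an arbitrary $L$-intersecting family $\F$, Lefmann \cite{Lefmann} showed that
\begin{equation}\label{eq_lefmann}
|\F|\le\sum_{j=0}^s\gb nj .
\end{equation}
Alon, Babai and Suzuki \cite{ABS} interpolated between these results: if the members have $r$ different dimensions, all greater than $s-r$, then only the last $r$ terms of the sum are needed. Qian and Ray-Chaudhuri \cite{QR} carried Ramanan's method over to a class of semilattices that includes the lattice of subspaces.

The examples showing that \eqref{eq_lefmann} and the bound of \cite{ABS} are sharp are unions of full levels with $L=\{0,\ldots,s-1\}$, and they are far from being Sperner. The vector space form of Snevily's conjecture says that the lower-order terms disappear once containments are excluded.

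\begin{conjecture}\textnormal{(cf.\ \cite{GLX,LYFW,Snevily95})}\label{conj_main}
Let $n\ge2s$ and $|L|=s$, and let $\F$ be an $L$-intersecting family of subspaces of $\mathbb F_q^n$. If every member has dimension greater than $\max L$, or more generally if $\F$ is Sperner, then
\[
|\F|\le\gb ns .
\]
\end{conjecture}

For $s=1$ this follows from the nonuniform Fisher inequality, applied to the sets of projective points of the members. The closest earlier work for $s\ge2$ is that of Liu, Yu, Feng and Wu \cite[Theorems 1.15 and 1.16]{LYFW}. They proved the bound $\gb ns$, both for Sperner families and for families with $0\notin L$, under the assumption
\[
n\ge\max\left\{\log_q\left((q^s-1)\gb{k^2}{\ell_1+1}+1\right)+\ell_1,\ 2s+1\right\},
\]
where $k$ is the largest dimension of a member. This assumption confines the members to dimension at most about $\sqrt n$.

We remove all restrictions on $L$ and on the dimensions of the members, and prove Conjecture~\ref{conj_main} for every $q$ as soon as $n$ is large in terms of $s$.

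\begin{theorem}\label{thm_main}
For every $s\ge2$ there is an integer $n_0(s)$ with the following property. Let $q$ be a prime power, let $n\ge n_0(s)$ and $|L|=s$, and let $\F$ be an $L$-intersecting family of subspaces of $\mathbb F_q^n$. If $\F$ is Sperner, or if $L\ne\{0,1,\ldots,s-1\}$, then
\[
|\F|\le\gb ns .
\]
Equality holds only when $\F$ consists of all subspaces of dimension $s$, or of all subspaces of dimension $n-s$.
\end{theorem}

Both of these families attain the bound. The second has $L=\{n-2s,\ldots,n-s-1\}$, so Theorem~\ref{thm_main} also gives the sharp vector space analogue of Snevily's theorem for $0\notin L$. The proof yields $n_0(s)=O(s^{12})$. It does not settle the range $2s\le n<n_0(s)$.

We deduce Theorem~\ref{thm_main} from the following result, which also improves the Frankl--Graham bound for all but two sets $L$.

\begin{theorem}\label{thm_stability}
Let $s\ge2$, $n\ge n_0(s)$ and $|L|=s$. Suppose that $\F$ is an $L$-intersecting family of subspaces of $\mathbb F_q^n$ with
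\[
|\F|\ge\gb ns-q^{(s-1)n}.
\]
Then either $L=\{0,\ldots,s-1\}$, or $L=\{n-2s,\ldots,n-s-1\}$ and every member of $\F$ has dimension at least $n-s$.
\end{theorem}

The matrix with entries $\prod_i(|A\cap B|-q^{\ell_i})$ is diagonal on $\F$. We add to one of its factors a low-rank term built from the projection onto $2s^2$ coordinates, chosen so that the rank of the whole matrix drops below $\gb ns$. The new matrix is not diagonal. However, on the members of large dimension it becomes diagonal modulo $q$ after scaling, so its determinant is nonzero by the usual congruence argument (see \cite{FW}). Djaljapayan, Huang and Yu \cite{DHY} modify the annihilating polynomial of a binary code by factors depending on a few coordinates, and then apply an inertia bound. Here the modification is additive, and divisibility takes the place of signs.

Section~\ref{sec_bounds} recalls two standard bounds and fixes the constants. In Section~\ref{sec_perturbed} we construct the perturbed matrix, and show that a large family has many members whose dimension lies in a short window just above $\ell_s$. Section~\ref{sec_window} shows that this can only happen when the window is close to $0$ or to $n$. These two cases are treated in Section~\ref{sec_last}, where both theorems are proved. Section~\ref{sec_concluding} lists some open questions.

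\section{The polynomial and LYM bounds}\label{sec_bounds}

Let $V=\mathbb F_q^n$ and $[m]=\gb m1=(q^m-1)/(q-1)$. For a subspace $A$, the symbol $|A|$ denotes its number of vectors. The \emph{intersection dimensions} of a family are the numbers $\dim(A\cap B)$ for distinct members $A,B$, and $\F_k$ denotes the set of $k$-dimensional members of $\F$. We use the estimates
\begin{equation}\label{eq_estimates}
q^{r(n-r)}\le\gb nr\le\sum_{j=0}^r\gb nj\le q^{rn}.
\end{equation}
The last one holds because every subspace of dimension at most $r$ is spanned by an $r$-tuple of vectors.

The next two lemmas are known and hold for every $n$. We give their short proofs.

\begin{lemma}[The polynomial bound \cite{ABS,Lefmann}]\label{lem_poly}
Let $r\ge0$.\smallskip\\
\textup{(i)} The real polynomials of total degree at most $r$ in the functions $B\mapsto|A\cap B|$, where $A\le V$, span a space of functions of dimension at most $\sum_{j\le r}\gb nj$. In particular, if $\deg f\le r$, then the matrix $\bigl(f(|A\cap B|)\bigr)_{A,B\le V}$ has rank at most $q^{rn}$.\\
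\textup{(ii)} A family with at most $r$ intersection dimensions has at most $\sum_{j\le r}\gb nj\le q^{rn}$ members.
\end{lemma}
\begin{proof}
For $S\le V$, let $\chi_S(B)$ be $1$ if $S\le B$ and $0$ otherwise. We have $|A\cap B|=\sum_{v\in A}\chi_{\langle v\rangle}(B)$ and $\chi_S\chi_{S'}=\chi_{S+S'}$. So all the polynomials in (i) lie in the span of the $\chi_S$ with $\dim S\le r$.

For (ii), attach to each member $A$ the function $f_A(B)=\prod_\ell(|A\cap B|-q^\ell)$, where $\ell$ runs over the intersection dimensions smaller than $\dim A$. Then $f_A(A)\ne0$, and $f_A(B)=0$ for every other member $B$ with $\dim B\le\dim A$. Hence the $f_A$ are linearly independent, and (i) applies.
\end{proof}

\begin{lemma}[The LYM bound]\label{lem_lym}
Let $n\ge2s$. A Sperner family of subspaces of dimension at most $s$ has at most $\gb ns$ members, with equality only for the family of all $s$-dimensional subspaces.
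\end{lemma}
\begin{proof}
A uniformly random complete flag contains at most one member, so $\sum_A\gb n{\dim A}^{-1}\le1$. Moreover $\gb nj<\gb ns$ for $j<s$.
\end{proof}

For the rest of the paper we fix $s\ge2$ and set
\[
c=2s^2,\qquad h=c+s,\qquad D=10s^2h^2,\qquad n_0(s)=5D^2,\qquad \omega=q^{(s-1)n}.
\]
We always assume that $n\ge n_0(s)$. By \eqref{eq_estimates},
\begin{equation}\label{eq_omega}
\omega\le q^{s^2-n}\gb ns\le\frac1{100}\gb ns .
\end{equation}
By Lemma~\ref{lem_poly}, a family with at most $s-1$ intersection dimensions has at most $\omega$ members.

There are two simple situations in which a constant factor is lost. The double count for the second appears for sets in \cite{LYFW}.

\begin{lemma}\label{lem_half}
Let $\G$ be an $L$-intersecting family with $|L|\le s$. Suppose that either\smallskip\\
\textup{(i)} all members contain a common nonzero vector, or\\
\textup{(ii)} $0\in L$ and all members have dimension at least $s+1$.\smallskip\\
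Then $|\G|\le\frac12\gb ns+\omega$.
\end{lemma}
\begin{proof}
In case (i), we pass to the quotient by the common vector. Lemma~\ref{lem_poly} gives $|\G|\le\gb{n-1}s+\omega\le q^{-s}\gb ns+\omega$.

In case (ii), the members containing a given $1$-dimensional subspace have at most $s-1$ intersection dimensions. Passing to the quotient, we see that there are at most $\gb{n-1}{s-1}+q^{(s-2)n}$ of them. Summing over all $1$-dimensional subspaces gives
\[
[s+1]\,|\G|\le[n]\gb{n-1}{s-1}+\omega=[s]\gb ns+\omega .
\]
Since $[s+1]\ge2[s]$, the result follows.
\end{proof}

\section{A perturbed matrix and the exceptional window}\label{sec_perturbed}

Fix a decomposition $V=X\oplus T$ with $\dim X=c$, and let $\pi:V\to X$ be the projection along $T$. For subspaces $A,B\le V$, define
\[
\varepsilon(A,B)=|\{v\in B:\pi v\in A\}|=|B\cap T|\cdot|A\cap\pi B|.
\]
Splitting the count according to the value of $\pi v$ shows that the matrix $\varepsilon$ has rank at most $q^c$. All ranks are taken over $\mathbb R$.

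The following lemma is the source of our saving over \eqref{eq_lefmann}.

\begin{lemma}\label{lem_rank}
The matrix $K$ indexed by the subspaces of $V$ and given by
\[
K(A,B)=q^{s-1}|A\cap B|^s-[s]\,\varepsilon(A,B)\,|A\cap B|^{s-1}
\]
has rank at most $\gb ns-6\omega$.
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the set of subspaces of dimension at most $s$, so that $|\mathcal S|\le\gb ns+\omega$. Let $(e_S)$ be the standard basis of $\mathbb R^{\mathcal S}$. For $\mathbf v=(v_1,\ldots,v_s)\in V^s$, put
\[
\sigma(\mathbf v)=\langle v_1,v_2,\ldots,v_s\rangle,\qquad
\tau(\mathbf v)=\langle\pi v_1,v_2,\ldots,v_s\rangle,
\]
and define the $\mathcal S\times\mathcal S$ matrix
\[
\Theta=\sum_{\mathbf v\in V^s}\bigl(q^{s-1}e_{\sigma(\mathbf v)}-[s]\,e_{\tau(\mathbf v)}\bigr)\,e_{\sigma(\mathbf v)}^{\top}.
\]
There are $|A\cap B|^s$ tuples with $\sigma(\mathbf v)\le A\cap B$. There are $\varepsilon(A,B)|A\cap B|^{s-1}$ tuples with $\tau(\mathbf v)\le A$ and $\sigma(\mathbf v)\le B$. Therefore $K(A,B)=u_A^{\top}\Theta u_B$, where $u_A=\sum_{S\in\mathcal S,\,S\le A}e_S$. It suffices to prove that $\dim\ker\Theta\ge7\omega$.

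Take subspaces $Y\le X$ and $R\le T$ with $\dim Y=s$ and $\dim R=s-1$. Let $\mathcal C=\mathcal C(Y,R)\subset\mathcal S$ be the set of graphs $\{y+\phi y:y\in Y\}$ of surjective linear maps $\phi:Y\to R$. Write $\mathbf 1_{\mathcal C}$ for its indicator vector. Then
\begin{equation}\label{eq_theta}
\Theta\mathbf 1_{\mathcal C}=\sum_{\mathbf v:\,\sigma(\mathbf v)\in\mathcal C}\bigl(q^{s-1}e_{\sigma(\mathbf v)}-[s]\,e_{\tau(\mathbf v)}\bigr).
\end{equation}
The tuples in this sum are given by $v_i=y_i+\phi y_i$, where $(y_1,\ldots,y_s)$ is an ordered basis of $Y$ and $\phi:Y\to R$ is surjective. For such a tuple, $\tau(\mathbf v)$ is the graph of the map $\phi'$ with $\phi'y_1=0$ and $\phi'y_i=\phi y_i$ for $i\ge2$. This map is surjective exactly when the hyperplane $\langle y_2,\ldots,y_s\rangle$ of $Y$ does not contain the $1$-dimensional space $\ker\phi$. Of the $[s]$ hyperplanes of $Y$, exactly $q^{s-1}$ have this property. So $\tau(\mathbf v)\in\mathcal C$ for a proportion $q^{s-1}/[s]$ of the tuples, and the coordinates of \eqref{eq_theta} indexed by $\mathcal C$ sum to zero.

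Let $\mathrm{GL}(Y)$ act on $Y\oplus R$, fixing $R$ pointwise. This action commutes with $\pi$, and hence with $\sigma$ and $\tau$, and it is transitive on $\mathcal C$. So the coordinates of \eqref{eq_theta} indexed by $\mathcal C$ are all equal, and therefore all zero.

It follows that $\Theta\mathbf 1_{\mathcal C}$ is supported on graphs of maps of rank at most $s-2$. Each of these is an $s$-dimensional subspace meeting $X$ in dimension at least $2$. The total number of such subspaces of $V$ is at most $q^{2c+(s-2)n}\le\omega$.

A graph in $\mathcal C(Y,R)$ determines both $Y$ and $R$, so the vectors $\mathbf 1_{\mathcal C(Y,R)}$ are linearly independent. By \eqref{eq_estimates}, their number is
\[
\gb cs\gb{n-c}{s-1}\ge q^{s(c-s)+(s-1)(n-c-s+1)}=q^{2s-1}\omega\ge8\omega .
\]
Thus $\Theta$ maps a space of dimension at least $8\omega$ into a space of dimension at most $\omega$, as required.
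\end{proof}

Now define
\[
Q(x)=\prod_{i=1}^{s-1}(x-q^{\ell_i}),\qquad P(x)=(x-q^{\ell_s})\,Q(x),
\]
and
\[
\eta(A,B)=|A\cap X|\,|B\cap T|-\varepsilon(A,B)=|B\cap T|\,\bigl(|A\cap X|-|A\cap\pi B|\bigr).
\]
The last expression shows that
\begin{align}
&\eta(A,B)=0&&\text{if $A\cap X=\{0\}$ or $B+T=V$},\label{eq_vanish}\\
&q^{\dim B-c}\text{ divides }\eta(A,B)&&\text{if $\dim B\ge c$}.\label{eq_divide}
\end{align}
Our perturbed matrix is the integer matrix
\begin{equation}\label{eq_key}
M(A,B)=q^{s-1}P(|A\cap B|)+[s]\,\eta(A,B)\,Q(|A\cap B|).
\end{equation}
With $x=|A\cap B|$, the difference $M(A,B)-K(A,B)$ equals
\[
q^{s-1}\bigl(P(x)-x^s\bigr)+[s]\,|A\cap X|\,|B\cap T|\,Q(x)-[s]\,\varepsilon(A,B)\bigl(Q(x)-x^{s-1}\bigr).
\]
By Lemma~\ref{lem_poly}, each of the first two terms defines a matrix of rank at most $\omega$. The third is an entrywise product of matrices of ranks at most $q^c$ and $q^{(s-2)n}$, so its rank is also at most $\omega$. Lemma~\ref{lem_rank} now gives
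\begin{equation}\label{eq_rankM}
\rank M\le\gb ns-3\omega .
\end{equation}

We call the range of dimensions $\ell_s<k<\ell_s+h$ the \emph{exceptional window}. The next theorem shows that a large family must have many members there.

\begin{theorem}\label{thm_window}
Let $\F$ be $L$-intersecting with $|\F|\ge\gb ns-\omega$, and put $\mu=\max\{\ell_s,n-\ell_s\}$. Then there is an integer $k$ with $\ell_s<k<\ell_s+h$ such that
\[
|\F_k|\ge q^{\mu-3h}\omega .
\]
\end{theorem}
\begin{proof}
Let $\mathcal W$ be the set of members whose dimension lies in the exceptional window, and let $\mathcal H$ be the set of members of dimension at least $\ell_s+h$. The other members have dimension at most $\ell_s$, so no two of them meet in dimension $\ell_s$, and there are at most $\omega$ of them. Hence
\begin{equation}\label{eq_WH}
|\mathcal W|+|\mathcal H|\ge\gb ns-2\omega .
\end{equation}

We first show that the restriction of $M$ to $\mathcal H\times\mathcal H$ is nonsingular. Put $e=\ell_1+\cdots+\ell_s+s-1$, and let $A,B\in\mathcal H$. The first term of \eqref{eq_key} is zero if $A\ne B$, and equals $q^e\prod_i(q^{\dim A-\ell_i}-1)$ if $A=B$.

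In the second term, either $Q(|A\cap B|)=0$ or $\dim(A\cap B)\ge\ell_s$. In both cases $Q(|A\cap B|)$ is divisible by $q^{\ell_1+\cdots+\ell_{s-1}}$. By \eqref{eq_divide}, $\eta(A,B)$ is divisible by $q^{\ell_s+s}$. So the second term is divisible by $q^{e+1}$. Thus $q^{-e}M$ has integer entries on $\mathcal H\times\mathcal H$, and there
\[
q^{-e}M\equiv(-1)^sI\pmod q .
\]
Its determinant is congruent to $\pm1$ modulo $q$, and so is nonzero.

Next let $A\in\mathcal W$ satisfy $A\cap X=\{0\}$. By \eqref{eq_vanish}, we have $M(A,B)=0$ for all $B\in\F\setminus\{A\}$, while $M(A,A)=q^{s-1}P(|A|)>0$. Adding all such members $A$ to $\mathcal H$ therefore gives a block triangular, nonsingular principal submatrix of $M$. Comparing \eqref{eq_rankM} with \eqref{eq_WH}, we obtain
\begin{equation}\label{eq_badX}
|\{A\in\mathcal W:A\cap X\ne\{0\}\}|\ge\omega .
\end{equation}
The same argument with columns in place of rows gives
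\begin{equation}\label{eq_badT}
|\{B\in\mathcal W:B+T\ne V\}|\ge\omega .
\end{equation}

The decomposition $V=X\oplus T$ was arbitrary. So \eqref{eq_badX} holds for every $X$ of dimension $c$, and \eqref{eq_badT} holds for every $T$ of codimension $c$. A uniformly random $X$ contains a given nonzero vector with probability at most $q^{c-n}$. It therefore meets $A$ nontrivially with probability at most $q^{\dim A+c-n}$. Passing to annihilators, a uniformly random $T$ satisfies $B+T\ne V$ with probability at most $q^{c-\dim B}$. Taking expectations gives
\[
\omega\le|\mathcal W|\,q^{\ell_s+h+c-n}\qquad\text{and}\qquad\omega\le|\mathcal W|\,q^{c-\ell_s}.
\]
Hence $|\mathcal W|\ge q^{\mu-2h}\omega$. The window contains fewer than $q^h$ integers, and the theorem follows.
\end{proof}

\section{Within the exceptional window}\label{sec_window}

In the exceptional window, two members meeting in dimension $\ell_s$ are close to each other. We use this to bound $|\F_k|$ from above. The first lemma deals with sets $L$ that have a long gap.

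\begin{lemma}\label{lem_gap}
Let $\G$ be an $L$-intersecting family of $k$-dimensional subspaces, where $k>\ell_s$. If $\ell_{i+1}-\ell_i>k-\ell_s$ for some $1\le i<s$, then $|\G|\le3\omega$.
\end{lemma}
\begin{proof}
Let $P_1(x)=\prod_{j\le i}(x-q^{\ell_j})$ and $P_2(x)=\prod_{j>i}(x-q^{\ell_j})$. Then
\[
g(x,x')=\frac{(P_1(x)-P_1(x'))(P_2(x)-P_2(x'))}{x-x'}
\]
is a polynomial of total degree $s-1$, and it is divisible by $x-x'$.

Call a pair $\{A,A'\}\subset\G$ \emph{close} if $\dim(A\cap A')=\ell_s$. For a close pair, consider the function $B\mapsto g(|A\cap B|,|A'\cap B|)$ on $\G$. The subspace $A\cap A'$ has codimension $k-\ell_s$ in both $A$ and $A'$. So $\dim(A\cap B)$ and $\dim(A'\cap B)$ differ by at most $k-\ell_s$. If $B\notin\{A,A'\}$, these two elements of $L$ therefore lie on the same side of the gap, and the function vanishes at $B$. At $B=A$ its value is $g(q^k,q^{\ell_s})$. This is nonzero, because $P_1$ and $P_2$ are strictly increasing on $[q^{\ell_s},\infty)$.

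Take a maximal collection of pairwise disjoint close pairs. The corresponding functions are linearly independent, so by Lemma~\ref{lem_poly}(i) there are at most $\omega$ pairs. The members not covered by these pairs have at most $s-1$ intersection dimensions, so there are at most $\omega$ of them.
\end{proof}

When $L$ has no long gap, $\F_k$ has bounded diameter in the subspace metric
\[
d(A,B)=\dim A+\dim B-2\dim(A\cap B).
\]
Such families can be counted by a branching argument.

\begin{lemma}\label{lem_ball}
Let $\G$ be a family of $k$-dimensional subspaces with at most $j$ intersection dimensions, and put $\nu=\max\{k,n-k\}$. If all members are at distance exactly $r$ from a subspace $Z$, then
\[
|\G|\le q^{j\nu+2r^2}.
\]
\end{lemma}
\begin{proof}
We use induction on $r$. The claim is trivial if $r=0$ or $\G$ is empty, so assume otherwise. Let $z=\dim Z$. All members $B$ have the same value of $w=\dim(B\cap Z)$, and $r=(z-w)+(k-w)$.

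A \emph{step towards $B$} is either a hyperplane of $Z$ containing $B\cap Z$, or a $(z+1)$-dimensional subspace between $Z$ and $B+Z$. Every step towards $B$ is at distance $r-1$ from $B$. The number of steps towards $B$ is $[z-w]+[k-w]$, which lies between $1$ and $q^r$. For a subspace $Z'$, let $\G(Z')$ be the set of members $B$ such that $Z'$ is a step towards $B$.\medskip

\noindent\textbf{Case 1:} some two members are at distance $2r$.\smallskip

Each $\G(Z')$ has diameter at most $2r-2$, and hence at most $j-1$ intersection dimensions. Since $|z-k|\le r$, the number of possible steps $Z'$ is at most $[z]+[n-z]\le q^{\nu+r+1}$. By induction,
\[
|\G|\le q^{\nu+r+1}\cdot q^{(j-1)\nu+2(r-1)^2}\le q^{j\nu+2r^2}.
\]

\noindent\textbf{Case 2:} no two members are at distance $2r$.\smallskip

We claim that any two members $B,B'$ have a common step. Otherwise
\[
(B\cap Z)+(B'\cap Z)=Z\qquad\text{and}\qquad(B+Z)\cap(B'+Z)=Z.
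\]
The second equality gives $B\cap B'\le Z$, and then the first gives $\dim(B\cap B')=2w-z$. Thus $d(B,B')=2r$, a contradiction.

Now fix one member $B_0$. The families $\G(Z')$, with $Z'$ a step towards $B_0$, cover $\G$. By induction, $|\G|\le q^r\cdot q^{j\nu+2(r-1)^2}\le q^{j\nu+2r^2}$.
\end{proof}

Together, these lemmas push the window to one end of the lattice.

\begin{theorem}\label{thm_ends}
Let $\F$ be $L$-intersecting with $|\F|\ge\gb ns-\omega$. Then there is an integer $k>\ell_s$ such that $|\F_k|\ge q^{sn-D}$, and either $k\le D$ or $\ell_1\ge n-D$.
\end{theorem}
\begin{proof}
Take $k$ and $\mu$ from Theorem~\ref{thm_window}. Since $\mu\ge n/2$, we have $|\F_k|>3\omega$. By Lemma~\ref{lem_gap}, consecutive elements of $L$ differ by at most $k-\ell_s<h$. Hence $k-\ell_1<sh$.

Fix $Z\in\F_k$. The distance from $Z$ to a member of $\F_k$ is one of the $sh$ even numbers in $[0,2sh)$. We apply Lemma~\ref{lem_ball} to each of these distances. As $\max\{k,n-k\}\le\mu+h$, we get
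\[
q^{(s-1)n+\mu-3h}\le|\F_k|\le sh\cdot q^{s(\mu+h)+8s^2h^2}.
\]
Therefore $(s-1)(n-\mu)\le8s^2h^2+2sh+3h\le9s^2h^2$. Since $s\ge2$, this gives
\[
\min\{\ell_s,n-\ell_s\}=n-\mu\le9s^2h^2 .
\]
It follows that $|\F_k|\ge q^{sn-(n-\mu)-3h}\ge q^{sn-D}$. If $\ell_s\le9s^2h^2$, then $k<\ell_s+h\le D$. Otherwise $\ell_s\ge n-9s^2h^2$, and $\ell_1>\ell_s-sh\ge n-D$.
\end{proof}

\section{The remaining cases: bounded dimension or codimension}\label{sec_last}

We are left with a large level of bounded dimension or bounded codimension. Here a kernel argument of the type used by Deza, Erd\H os and Frankl \cite{DEF} for sets is available.

\begin{lemma}\label{lem_kernel}
Let $\G$ be a family of $j$-dimensional subspaces with at most $s$ intersection dimensions. Suppose that $j\le D$ and $|\G|\ge q^{sn-D}$. Then $\G$ has exactly $s$ intersection dimensions. Moreover, if $z$ is the smallest of them, then there is a $z$-dimensional subspace $Z$ with the following property: for every $B\le V$ with $\dim B\le n-2D^2$, some $A\in\G\setminus\{B\}$ satisfies
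\[
A\cap B=Z\cap B .
\]
\end{lemma}
\begin{proof}
The first assertion holds because $|\G|>\omega$. Fix $A_0\in\G$. Every member contains one of the at most $q^{D^2}$ subspaces of $A_0$ of dimension $z$. So one such subspace $Z$ lies in at least $q^{sn-2D^2}$ members.

For $v\in B\setminus Z$, the members containing both $Z$ and $v$ have at most $s-1$ intersection dimensions, so there are at most $\omega$ of them. Since $|B\setminus Z|\,\omega<q^{sn-2D^2}$, some member $A$ contains $Z$ and no vector of $B\setminus Z$. Then $A\cap B=Z\cap B$. Finally, $A\ne B$ because $\dim(A\cap B)\le z<j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_stability}]
Let $k$ be given by Theorem~\ref{thm_ends}.\medskip

\noindent\textbf{Case 1:} $k\le D$.\smallskip

We apply Lemma~\ref{lem_kernel} to $\F_k$, and obtain a subspace $Z$ of dimension $\ell_1$. Every $B\in\F$ with $\dim B\le n-2D^2$ satisfies $\dim(Z\cap B)\in L$, and hence contains $Z$. Two members of larger dimension would meet in dimension greater than $n-4D^2>\ell_s$. So all members of $\F$, with at most one exception, contain $Z$. If $\ell_1\ge1$, then Lemma~\ref{lem_half}(i) gives $|\F|\le\frac12\gb ns+\omega+1$. By \eqref{eq_omega}, this contradicts the hypothesis. Hence $\ell_1=0$.

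Suppose that $L\ne\{0,\ldots,s-1\}$. Then the members of dimension at most $s$ have at most $s-1$ intersection dimensions, and there are at most $\omega$ of them. Applying Lemma~\ref{lem_half}(ii) to the other members gives $|\F|\le\frac12\gb ns+2\omega$, which is again a contradiction. Therefore $L=\{0,\ldots,s-1\}$.\medskip

\noindent\textbf{Case 2:} $\ell_1\ge n-D$.\smallskip

Let $\G$ be the family of annihilators of the members of $\F$ in the dual space. Its members have dimension at most $D$, and distinct $A,B\in\G$ satisfy $n-\dim(A+B)\in L$. So the intersection dimensions of $\G_j$ are among the numbers $2j-n+\ell_i$. Call $j$ \emph{heavy} if $|\G_j|\ge q^{sn-D}$. The number $n-k$ is heavy.

Let $j$ be any heavy number. Lemma~\ref{lem_kernel}, applied to $\G_j$, gives a subspace $Z$ of dimension $z=2j-n+\ell_1$. For $B\in\G$, choose $A\in\G_j$ as in that lemma. Then
\[
j+\dim(B+Z)-z=\dim(A+B)\le n-\ell_1=2j-z .
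\]
Thus $\dim(B+Z)\le j$ for every $B\in\G$. In particular, every member of $\G_j$ contains $Z$. Also, $j$ is the largest dimension occurring in $\G$, so it is the only heavy number.

By \eqref{eq_estimates}, the other levels of $\G$ contain at most $Dq^{sn-D}\le\frac18\gb ns$ members in total. Together with \eqref{eq_omega}, this gives
\[
|\G_j|\ge\frac78\gb ns-\omega>\frac12\gb ns+\omega .
\]
Lemma~\ref{lem_half}(i) now shows that $z=0$, and then Lemma~\ref{lem_half}(ii) shows that $j\le s$. Since $\G_j$ has $s$ intersection dimensions, we must have $j=s$, and these dimensions are $0,\ldots,s-1$. Hence $L=\{n-2s,\ldots,n-s-1\}$, and every member of $\F$ has codimension at most $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Suppose that $|\F|\ge\gb ns$. We must show that $\F$ is one of the two stated families. Theorem~\ref{thm_stability} leaves two possibilities.

In the first, $L=\{0,\ldots,s-1\}$, so $\F$ is Sperner by hypothesis. Replace every member of dimension greater than $s$ by all of its $s$-dimensional subspaces. No $s$-dimensional subspace lies in two members of $\F$. So the new family is Sperner, and it is strictly larger than $\F$ if any replacement was made. By Lemma~\ref{lem_lym}, no replacement was made, and $\F$ consists of all $s$-dimensional subspaces.

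In the second, all members have dimension at least $n-s>\max L$, so $\F$ is Sperner. Applying Lemma~\ref{lem_lym} to the annihilators shows that $\F$ consists of all $(n-s)$-dimensional subspaces.
\end{proof}

\section{Concluding remarks and open questions}\label{sec_concluding}

The proof depends on \eqref{eq_divide}: a large subspace meets every subspace of bounded codimension in a number of vectors divisible by a high power of $q$. Finite sets have no such property, and our argument gives nothing new about Snevily's conjecture for sets.

We have not optimized the threshold. The rank estimate \eqref{eq_rankM} only needs $n\ge4s^2$, and most of the loss comes from Lemmas~\ref{lem_ball} and~\ref{lem_kernel}. Reaching $n=2s$ would require a different construction.

\begin{question}[The optimal threshold]
Does Conjecture~\ref{conj_main} hold for $2s\le n<n_0(s)$? Does it hold at least for $n\ge Cs$, where $C$ is an absolute constant?
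\end{question}

For all but two sets $L$, Theorem~\ref{thm_stability} saves a term of order $q^{(s-1)n}$. This may be far from the truth. For example, the subspaces of dimension at most $s+1$ through a fixed nonzero vector form a $\{1,\ldots,s\}$-intersecting family of size only about $q^{-s}\gb ns$.

\begin{question}[Saving a constant factor]
Fix $s\ge2$. Is there a $\delta>0$ such that, for all large $n$ and all $s$-element sets $L$ other than $\{0,\ldots,s-1\}$ and $\{n-2s,\ldots,n-s-1\}$, every $L$-intersecting family of subspaces of $\mathbb F_q^n$ has at most $(1-\delta)\gb ns$ members?
\end{question}

\end{document}
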